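# Dominant stars and the chromatic symmetric functions of proper trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stanley's conjecture that the chromatic symmetric function distinguishes trees is equivalent to its restriction to proper trees. We prove that a proper tree is determined by its chromatic symmetric function whenever some leaf of its core is adjacent to more leaves than every other vertex. The shape of the core is unrestricted, and all smaller leaf counts may repeat freely. If the largest leaf count is attained several times, but only at leaves of the core, we recover every branch hanging from the subtree spanned by their neighbours in the core. We also obtain a reconstruction theorem for trees without vertices of degree two. Our main tool is an irreducibility theorem for the rooted $U$-polynomial in a quotient of the algebra of symmetric functions whose number of generators does not depend on the size of the tree.

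## 1. Introduction

Birkhoff's chromatic polynomial [7] takes the same value on all trees with $n$ vertices. Its symmetric function refinement $X_G$, defined by Stanley in 1995 [20], behaves very differently, and Stanley asked whether it determines every tree. This question and the Stanley–Stembridge conjecture have guided much of the work on $X_G$. The latter is now a theorem of Hikita [14], while the former is open. It has an affirmative answer for trees with at most 29 vertices [13], spiders [18], caterpillars [5, 16], trees with exactly two vertices of degree at least three [21], and trees of diameter at most five [3, 12]. For the vertex-weighted function of Crew and Spirkl [10] the answer is negative. Aliniaeifard, Wang and van Willigenburg [1] classified the coincidences among weighted paths and constructed many more among weighted trees.

A tree is *proper* if every non-leaf vertex is adjacent to a leaf, and its *core* is the subtree formed by the non-leaf vertices. Orellana and Tomba [19] recently showed that it suffices to answer Stanley's question for proper trees. It even suffices to treat *$k$-weighted* trees for one fixed $k\ge2$, meaning that every core vertex is adjacent to exactly $k-1$ leaves. Reconstruction of proper trees has been studied by Awan [6], using first derivatives with respect to the power sums, and by Zeng [22]. Zeng proved that a proper tree is determined if each non-leaf vertex of its core has a leaf count that occurs nowhere else in the core.

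Our main result needs only one exceptional vertex.

**Theorem 1.1.** *Let $T$ be a proper tree in which some leaf of the core is adjacent to more leaves than every other vertex of $T$. If $G$ is a simple graph with $X_G=X_T$, then $G\cong T$.*

In particular, every $k$-weighted tree, whatever its core, becomes determined after a single leaf is added. Theorem 1.1 does not cover the $k$-weighted trees themselves, so we do not settle Stanley's question.

Rooted trees are known to be determined by several polynomials, by arguments based on irreducibility and unique factorization. See Chaudhary and Gordon [8], Aliste-Prieto, de Mier and Zamora [4], and Loehr and Warrington [17], who use Eisenstein's criterion. We follow this pattern, but two further steps are needed. First, we extract a rooted polynomial from the unrooted function $X_T$, at the price of passing to a quotient with only finitely many generators. Second, we prove that irreducibility survives in this quotient for arbitrarily large branches.

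Section 2 collects the background. In Section 3 we construct the quotient and extract the rooted polynomial in Lemma 3.2. Section 4 proves irreducibility in Theorem 4.5. In Section 5 we recover the hanging branches in Theorem 5.2, and deduce a strengthening of Theorem 1.1 in Theorem 5.3. Section 6 treats trees without vertices of degree two.

## 2. Preliminaries

All graphs are finite and simple. Let $\mathrm{Sym}=\mathbb Q[p_1,p_2,\dots]$ be the algebra of symmetric functions, where the power sum $p_k$ has degree $k$. The *chromatic symmetric function* of $G$ is
$$X_G=\sum_\kappa\prod_{v\in V(G)}x_{\kappa(v)},$$
summed over the proper colourings $\kappa:V(G)\to\mathbb Z^+$. We say that a tree $T$ is *determined* if $X_G=X_T$ implies $G\cong T$. Any such $G$ is a tree, since it has the chromatic polynomial of a tree.

For a vertex $v$, let $\ell(v)$ be the number of leaves adjacent to $v$. We use two known results.

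**Proposition 2.1** [20, Theorem 2.5]. *For every graph $G$,*
$$X_G=\sum_{A\subseteq E(G)}(-1)^{|A|}\prod_C p_{|C|},$$
*where $C$ ranges over the components of $(V(G),A)$.*

**Proposition 2.2** [2, Theorem 6], [15]. *For a tree $T$, the function $X_T$ determines the multiset of pairs $(\deg v,\ell(v))$ for $v\in V(T)$.*

Here [2] shows that $X_T$ determines the generalized degree polynomial, and [15] recovers this multiset, called the leaf adjacency sequence, from that polynomial. If the core has at least two vertices, its leaves are the vertices with $\deg v=\ell(v)+1\ge2$. Hence Proposition 2.2 tells us whether $T$ is proper, and which leaf counts occur at leaves of the core.

Let $z$ be an indeterminate of degree $1$, and define the $\mathrm{Sym}$-linear map
$$\varphi:z\,\mathrm{Sym}[z]\to\mathrm{Sym},\qquad \varphi(z^k)=-p_k .$$
For a tree $T$ with $n$ vertices, Proposition 2.1 gives
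$$U_T:=\sum_{A\subseteq E(T)}\prod_C\varphi(z^{|C|})=(-1)^nX_T .$$
For a rooted tree $B$, let $F_B$ be the same sum, except that the component $C$ containing the root contributes $z^{|C|}$ instead of $\varphi(z^{|C|})$. This is the rooted $U$-polynomial of [4]. Put
$$P_B=F_B+U_B .$$
Both $F_B$ and $P_B$ are monic in $z$ and homogeneous of degree $|B|$, and $F_B(0)=0$.

Let $B_1,\dots,B_r$ be the subtrees rooted at the children of the root. Each edge at the root is either in $A$ or not, so
$$F_B=z\,P_{B_1}\cdots P_{B_r},\qquad U_B=\varphi(F_B).\tag{1}$$
Note that $U_B$ does not depend on the root. Similarly, if $T$ is obtained by joining the roots of $B$ and $B'$ with an edge, then
$$U_T=\varphi(F_BF_{B'})+U_BU_{B'}.\tag{2}$$

We write
$$x=\varphi(z),\qquad u=z+x,\qquad s_b=\varphi(zu^b)\quad(b\ge1).$$
Thus $u$ is the polynomial $P_B$ of a single vertex. Up to sign, $s_b$ is the chromatic symmetric function of the star with $b$ leaves, so $x,s_1,s_2,\dots$ generate the star basis of [9]; see also [1, Section 6].

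In a rooted tree $B$, we call a vertex a *tip* if it has no children, and *inner* otherwise. Let $a(B)$ and $b(B)$ be the numbers of inner vertices and of tips. Suppose that $a(B)\ge1$. Summing first over the edges that end at tips gives
$$U_B=\sum_{\Pi}\ \prod_{C\in\Pi}\varphi\bigl(z^{|C|}u^{\beta(C)}\bigr).\tag{3}$$
Here $\Pi$ ranges over the partitions of the inner vertices into connected sets, and $\beta(C)$ is the number of tips whose parent lies in $C$.

## 3. Extracting a rooted polynomial

Fix an integer $j\ge2$. Let $R$ be the star with $j$ leaves, rooted at its centre, and put
$$\pi=P_R=zu^j+s_j,\qquad D=zu\pi .$$
By (1), $D$ divides $F_B$ whenever the subtrees at the children of the root include both a single vertex and a copy of $R$. Define
$$t=\varphi(z^2u^j),\qquad y_k=\varphi(z^kD)\quad(k\ge0).$$

The elements
$$x,\ s_1,\dots,s_j,\ t,\ y_0,\ y_1,\dots$$
are homogeneous of degrees $1,2,3,\dots$ in this order. The one of degree $d$ equals $-p_d$ plus a polynomial in $p_1,\dots,p_{d-1}$. They therefore freely generate $\mathrm{Sym}$.

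**Definition 3.1.** Let $\Lambda=\mathbb Q[x,s_1,\dots,s_j,t]$. We write $f\mapsto\bar f$ for the graded homomorphism $\mathrm{Sym}[z]\to\Lambda[z]$ that fixes $\Lambda[z]$ and sends every $y_k$ to $0$.

For any $G=\sum_kG_kz^k\in\mathrm{Sym}[z]$, linearity gives
$$\varphi(DG)=\sum_kG_k\,y_k .\tag{4}$$
This has the following consequence.

**Lemma 3.2.** *Let $B$ be a rooted tree with $F_B=DG$. Then $\bar U_B=0$, and the part of $U_B$ of degree one in $y_0,y_1,\dots$ is $\sum_k\bar G_ky_k$. In particular, $U_B$ determines $\bar F_B=D\bar G$.*

*Proof.* By (1) and (4), we have $U_B=\sum_kG_ky_k$. Each difference $G_k-\bar G_k$ lies in the ideal generated by $y_0,y_1,\dots$, and the claims follow. ∎

**Example 3.3.** Take $j=2$. Let $T$ have as its core a path whose vertices carry $2,1,1,1$ leaves in order, and root $T$ at the second of these vertices. Then $F_T=DG$, where
$$G=zu(zu+s_1)+t+s_1^2 .$$
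The coefficient of $y_k$ in $U_T$ is the coefficient of $z^k$ in $G$.

In this example $\bar G=G$, because the tree is small. In general $\bar G$ involves only the $j+2$ generators of $\Lambda$, however large the tree is. We must show that it nevertheless retains enough information.

## 4. Irreducibility in the quotient

We work with the following rooted trees.

**Definition 4.1.** A rooted tree is *admissible* if every vertex has fewer than $j$ children that are tips, and at least one of the following holds.

1. Every inner vertex has a child that is a tip.
2. Every inner vertex has at least two children.

By a *descendant subtree* we mean a vertex together with all its descendants. Descendant subtrees of admissible trees are admissible. Either condition in Definition 4.1 implies that
$$b(B)\ge a(B).\tag{5}$$
Either condition also implies that every inner vertex other than the root has a sibling.

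Fix an irrational number $\gamma$ with $0<\gamma<1$, and set
$$v(x)=0,\qquad v(s_i)=i+\gamma\quad(1\le i<j),\qquad v(s_j)=j,\qquad v(t)=j+\gamma .$$
Extend $v$ additively to monomials. For nonzero $f\in\Lambda$, let $v(f)$ be the least value of a monomial occurring in $f$, and put $v(0)=\infty$. This is a valuation, and its finite values lie in $\mathbb Z+\mathbb Z\gamma$. We fix an extension of $v$ to an algebraic closure of the fraction field of $\Lambda$.

Each generator of $\Lambda$ has valuation smaller than its degree. Hence
$$v(f)<e\quad\text{for every nonzero homogeneous } f\in\Lambda\text{ of degree } e\ge1.\tag{6}$$

We first compute the valuations of the factors in (3). For $a\ge1$ and $b\ge0$, write
$$\mu(a,b)=\overline{\varphi(z^au^b)}\in\Lambda .$$

**Lemma 4.2.** *If $1\le b\le(j-1)a$, then $v(\mu(a,b))=b+\gamma$.*

*Proof.* Since $z=u-x$, we have
$$\mu(a+1,b)=\mu(a,b+1)-x\,\mu(a,b).\tag{7}$$
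For $a,b\ge1$ the polynomial $z^au^b\pi$ is a multiple of $D$. So (4) gives
$$\mu(a+1,b+j)=-s_j\,\mu(a,b)\qquad(a,b\ge1).\tag{8}$$

We claim that $v(\mu(1,i))\ge1$ for all $i\ge1$. For $i\le j$ this holds because $\mu(1,i)=s_i$. For $i>j$, equation (7) gives
$$\mu(1,i)=x\,\mu(1,i-1)+\mu(2,i-1).$$
The last term is $t$ if $i=j+1$, and is $-s_j\mu(1,i-1-j)$ otherwise. The claim follows by induction.

Next, we have
$$\mu(2,b)=\begin{cases}s_{b+1}-xs_b&\text{if }1\le b<j,\\ t&\text{if }b=j,\\ -s_j\,\mu(1,b-j)&\text{if }b>j.\end{cases}$$
Thus $v(\mu(2,b))=b+\gamma$ for $1\le b\le j$, while $v(\mu(2,b))\ge j+1$ for $b>j$.

We now prove the lemma by induction on $a$. If $a=1$, then $b<j$ and $\mu(1,b)=s_b$, as required. Let $a\ge2$. If $b\le j$, we expand $z^{a-2}=(u-x)^{a-2}$ to obtain
$$\mu(a,b)=\sum_{i=0}^{a-2}\binom{a-2}{i}(-x)^{a-2-i}\mu(2,b+i).$$
The term with $i=0$ has valuation $b+\gamma$, and every other term has larger valuation.

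If $b>j$, then $1\le b-j\le(j-1)(a-1)$. By (8) and induction,
$$v(\mu(a,b))=j+v(\mu(a-1,b-j))=b+\gamma .\qquad∎$$

**Lemma 4.3.** *If $B$ is admissible and $a(B)\ge1$, then*
$$v(\bar U_B)=v\bigl(\bar P_B(-x)\bigr)=b(B)+\gamma .$$

*Proof.* Consider a term of (3). Each of its blocks $C$ satisfies $\beta(C)\le(j-1)|C|$. By Lemma 4.2, a block with $\beta(C)\ge1$ contributes valuation $\beta(C)+\gamma$. A block with $\beta(C)=0$ contributes a nonnegative valuation. In particular, the partition with one block has valuation $b(B)+\gamma$.

Any other partition separates some inner vertex $q$ from its parent. There is a tip below $q$. Since $q$ has a sibling, there is also a tip outside the descendant subtree of $q$. The parents of these two tips lie in different blocks, so the term has valuation at least $b(B)+2\gamma$. Hence $v(\bar U_B)=b(B)+\gamma$.

For the second equality we use $\bar P_B(-x)=\bar F_B(-x)+\bar U_B$ and induction on $|B|$. If the root has a child that is a tip, then $u$ divides $\bar F_B$, so $\bar F_B(-x)=0$. Otherwise the root has at least two children, all of them inner. Then (1) and induction give $v(\bar F_B(-x))\ge b(B)+2\gamma$. In both cases $v(\bar P_B(-x))=b(B)+\gamma$. ∎

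These valuations locate the zeros of $\bar P_B$.

**Lemma 4.4.** *Let $B$ be admissible, with $a=a(B)\ge1$ and $b=b(B)$. Counted with multiplicity, the zeros $\alpha$ of $\bar P_B$ are as follows.*

1. *Exactly $b$ of them satisfy $v(\alpha+x)=1+\gamma/b$.*
2. *The other $a$ satisfy $v(\alpha)\ge1$ and $v(\alpha+x)=0$.*

*Proof.* By (1), Lemma 4.3 and induction, $\bar P_B$ is congruent to $z^au^b$ modulo coefficients of positive valuation. It is monic, and $v(x)=0$. Hence it has $b$ zeros with $v(\alpha+x)>0$ and $v(\alpha)=0$, and $a$ zeros with $v(\alpha)>0$ and $v(\alpha+x)=0$.

Let $\alpha$ be a zero of the first kind, and put $\delta=v(\alpha+x)$. Suppose that $\delta<1+\gamma/b$. We show by induction that every descendant subtree $C$ satisfies
$$v(\bar P_C(\alpha))=\delta\,b(C).$$
For a tip this is the definition of $\delta$. Otherwise, (1) and induction give $v(\bar F_C(\alpha))=\delta\,b(C)$. Since $b(C)\le b$, Lemma 4.3 gives
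$$\delta\,b(C)<b(C)+\gamma=v(\bar U_C),$$
and the claim follows. Taking $C=B$ shows that $\bar P_B(\alpha)\neq0$, a contradiction.

So every zero of the first kind has $v(\alpha+x)\ge1+\gamma/b$. These $b$ valuations sum to $v(\bar P_B(-x))=b+\gamma$, so equality holds for each of them.

Now let $\alpha$ be a zero of the second kind, put $\delta=v(\alpha)$, and suppose that $\delta<1$. The same induction gives
$$v(\bar P_C(\alpha))=\delta\,a(C)$$
for every descendant subtree $C$. Indeed, a tip contributes $v(\alpha+x)=0$, and for any other $C$ we have, by (5),
$$\delta\,a(C)<b(C)+\gamma=v(\bar U_C).$$
Again $\bar P_B(\alpha)\neq0$, a contradiction. Hence $\delta\ge1$. ∎

We can now prove our irreducibility theorem. The first half of the proof is the classical Newton polygon argument of Dumas [11]. The second half uses the grading to exclude the factors that this argument leaves open.

**Theorem 4.5.** *If $B$ is admissible, then $\bar P_B$ is irreducible in $\Lambda[z]$.*

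*Proof.* For a single vertex, $\bar P_B=u$ is linear. Let $a(B)\ge1$, put $b=b(B)$, and suppose that $\bar P_B=gh$ is a nontrivial factorization. Since $\bar P_B$ is monic and homogeneous, we may take $g$ and $h$ to be monic in $z$, homogeneous, and of positive degree.

Suppose that $h$ has $d$ zeros of the first kind in Lemma 4.4. Then
$$v(h(-x))=d+\frac db\,\gamma .$$
This number lies in $\mathbb Z+\mathbb Z\gamma$, because $h(-x)\in\Lambda$. As $\gamma$ is irrational, $d=0$ or $d=b$. After exchanging $g$ and $h$ if necessary, we may assume that $d=0$.

Let $e\ge1$ be the degree of $h$. All $e$ of its zeros have valuation at least $1$, so $v(h(0))\ge e$. But $h(0)$ is homogeneous of degree $e$, and it is nonzero because it divides $\bar P_B(0)=\bar U_B\neq0$. This contradicts (6). ∎

**Corollary 4.6.** *Let each of $B_1,\dots,B_r$ be admissible or a copy of $R$. Then the polynomial*
$$z^k\,\bar P_{B_1}\cdots\bar P_{B_r}$$
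*determines $k$ and the multiset of rooted isomorphism types of $B_1,\dots,B_r$.*

*Proof.* The polynomial $\bar P_R=\pi$ is irreducible, since it is linear in $s_j$ with coefficient $1$. By Theorem 4.5, all the $\bar P_{B_i}$ are therefore monic and irreducible. None equals $z$, since their constant terms are nonzero. Unique factorization in $\Lambda[z]$ thus determines $k$ and the multiset of the $\bar P_{B_i}$.

The constant term of $\pi$ has valuation $j$. For admissible $B$, the constant term of $\bar P_B$ has valuation $0$ or $b(B)+\gamma$. So $\pi$ differs from every such $\bar P_B$.

Finally, for admissible $B$, equation (1) shows that $(\bar P_B-\bar P_B(0))/z$ is the product of the polynomials of the subtrees at the children of the root. By unique factorization and induction on $|B|$, the polynomial $\bar P_B$ determines $B$. ∎

**Example 4.7.** Take $j=2$. Let the root of $B$ have three children, one of which is a tip, while each of the other two has a single tip as its child. By (3) and (8),
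$$\bar U_B=xs_1s_2-s_2^2+2s_1t+s_1^3 .$$
The four monomials have valuations $3+\gamma$, $4$, $3+2\gamma$ and $3+3\gamma$. So $v(\bar U_B)=3+\gamma$, in agreement with Lemma 4.3.

**Remark 4.8.** The bound on the number of tips at each vertex is not enough by itself for Theorem 4.5. Take $j=2$. Let the root of $B$ have a single child $q$, let $q$ have as children a tip and a vertex $q'$, and let $q'$ have a single tip as its child. When this tree is rooted at $q'$ instead, its polynomial $F$ equals $D$. Hence $\bar U_B=0$, and $z$ divides $\bar P_B$.

## 5. Reconstructing proper trees

**Definition 5.1.** Let $T$ be a proper tree whose core has at least three vertices. A vertex $w$ is *dominant* if $\ell(w)$ is as large as possible. We say that $T$ has *dominant stars* if every dominant vertex is a leaf of the core.

In that case, the *hull* $H$ of $T$ is the smallest subtree containing the core neighbour of every dominant vertex. The *hanging branches* are the components of $T-V(H)$, each rooted at its vertex adjacent to $H$.

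**Theorem 5.2.** *Let $T$ be a proper tree with dominant stars, and let $X_{T'}=X_T$. Then $T'$ is a proper tree with dominant stars. The hulls of $T$ and $T'$ have the same number of vertices, and the two trees have the same multiset of hanging branches.*

*Proof.* Let $j$ be the leaf count of a dominant vertex. The core has a vertex that is not one of its leaves, and this vertex has between $1$ and $j-1$ leaves. Hence $j\ge2$. By Proposition 2.2, $T'$ is also a proper tree with dominant stars, with the same value of $j$. It therefore suffices to recover the stated data from $U_T$ and $j$.

The hull contains no leaf of the core. So each dominant vertex, together with its leaves, forms a hanging branch isomorphic to $R$. Every other hanging branch is admissible, by condition 1 of Definition 4.1.

Root $T$ at the core neighbour $c$ of a dominant vertex. Since $T$ is proper, $c$ is also adjacent to a leaf, so $D$ divides $F_T$. By Lemma 3.2, $U_T$ determines $\bar F_T$.

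Let $q\ne c$ be a vertex of $H$, with descendant subtree $T_q$. By the minimality of $H$, the tree $T_q$ contains the core neighbour $c'$ of some dominant vertex. It also contains that dominant vertex, its leaves, and a leaf adjacent to $c'$. Rooting $T_q$ at $c'$ and applying Lemma 3.2 gives $\bar U_{T_q}=0$. Thus, with $T_q$ rooted at $q$,
$$\bar P_{T_q}=\bar F_{T_q}.$$
Applying (1) at every vertex of $H$ now yields
$$\bar F_T=z^{|H|}\prod_B\bar P_B ,$$
where $B$ ranges over the hanging branches. The theorem follows from Corollary 4.6. ∎

When the hull is small, this gives complete reconstruction.

**Theorem 5.3.** *A proper tree with dominant stars is determined if its hull has at most two vertices.*

*Proof.* By Theorem 5.2, every tree with the same chromatic symmetric function is proper, has dominant stars, and has the same hull size and hanging branches. If the hull is a single vertex, these branches determine the tree.

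Suppose that the hull is an edge. Deleting this edge leaves rooted trees $B$ and $B'$, whose roots are both adjacent to dominant vertices. By (1), the product $F_BF_{B'}$ is $z^2$ times the product of the polynomials $P$ of all the hanging branches. It is therefore known, as an element of $\mathrm{Sym}[z]$. By (2), $U_T$ then determines $U_BU_{B'}$.

Write $F_B=DG$ and $F_{B'}=DG'$. By Lemma 3.2, the part of $U_BU_{B'}$ of degree two in $y_0,y_1,\dots$ is
$$\Bigl(\sum_k\bar G_ky_k\Bigr)\Bigl(\sum_k\bar G'_ky_k\Bigr).$$
In each of these linear forms the last nonzero coefficient is $1$. Unique factorization thus determines the unordered pair $\{\bar G,\bar G'\}$, and hence the pair $\{\bar F_B,\bar F_{B'}\}$. By (1) and Corollary 4.6, this pair determines $\{B,B'\}$, and so determines $T$. ∎

*Proof of Theorem 1.1.* If the core has at most two vertices, then $T$ is a star or a double star, and is determined by Proposition 2.2. Otherwise $T$ has dominant stars and its hull is a single vertex, so Theorem 5.3 applies. ∎

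Our first application concerns the trees to which Orellana and Tomba reduce Stanley's question.

**Corollary 5.4.** *Let $K$ be any tree with at least two vertices, and let $k\ge2$. Attach $k-1$ leaves to every vertex of $K$, and then attach one more leaf to any one leaf of $K$. The resulting tree is determined.*

*Proof.* The chosen leaf of $K$ carries $k$ leaves and every other core vertex carries $k-1$, so Theorem 1.1 applies. ∎

The hypothesis of Theorem 1.1 also holds frequently when the average leaf count is small.

**Corollary 5.5.** *Let $K$ be any tree with $N\ge2$ vertices, of which $f$ are leaves. Independently for each vertex of $K$, attach $i\ge1$ new leaves with probability $2^{-i}$. The resulting tree is determined with probability at least $f/(2N)$.*

*Proof.* Take an outcome in which the largest leaf count is attained more than once, choose one of the vertices attaining it, and increase its count by $1$. The result has a unique maximum and half the original probability. There are at least two choices of vertex, and the result determines both the original outcome and the choice. Hence a unique maximum is at least as likely as a tie, and so has probability at least $1/2$.

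By symmetry, a unique maximum is equally likely to occur at each vertex of $K$. Theorem 1.1 applies whenever it occurs at a leaf of $K$. ∎

For example, if $K$ has no vertex of degree two, then $f>N/2$, so the probability exceeds $1/4$ regardless of the size and shape of $K$.

## 6. Trees without vertices of degree two

Condition 2 of Definition 4.1 gives a result for trees that need not be proper.

**Theorem 6.1.** *Let $T$ be a tree with no vertex of degree two. Suppose that some leaf $w$ of the core is adjacent to more leaves than every other vertex, and that the core neighbour $c$ of $w$ is adjacent to a leaf. Then $T$ is determined.*

*Proof.* Put $j=\ell(w)$, so that $j\ge2$, and let $X_{T'}=X_T$. By Proposition 2.2, the tree $T'$ has no vertex of degree two. It also has a leaf $w'$ of its core with $\ell(w')=j$, and all its other vertices have smaller leaf counts. Let $c'$ be the core neighbour of $w'$.

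Root $T$ at $c$ and $T'$ at $c'$. In each tree, one subtree at a child of the root is $R$, and all the others are admissible. Since $D$ divides $F_T$, Lemma 3.2 gives $\bar U_T=0$, and hence $\bar U_{T'}=0$.

We claim that $c'$ is adjacent to a leaf. Suppose not. Then $F_{T'}=z\pi G$, where $G$ is a product of polynomials $P_B$ with $B$ admissible and $a(B)\ge1$. The difference $G-G(-x)$ is divisible by $u$. So (4) gives
$$\bar U_{T'}=\bar G(-x)\,\varphi(z\pi)=\bar G(-x)\,(t+xs_j).$$
This is nonzero by Lemma 4.3, a contradiction.

Hence $D$ also divides $F_{T'}$, and Lemma 3.2 gives $\bar F_T=\bar F_{T'}$. By (1) and Corollary 4.6, the trees $T$ and $T'$ are isomorphic. ∎

We close with two questions. First, can the order of the branches along a longer hull be recovered? Theorem 5.2 supplies the branches themselves, so what remains is their arrangement and the shape of the hull. For a hull that is a path, this resembles the classification of weighted paths in [1]. Second, does Theorem 4.5 hold whenever every vertex has fewer than $j$ children that are tips and $\bar U_B\ne0$? Our proof relies on the inequality (5), which fails for branches containing long paths.
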